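\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\va}{\varphi}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ta}{\widetilde{\mathbf a}}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\wt}{e^{2s\alpha}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\allowdisplaybreaks

\title[Stability and non-uniqueness for mean field games]
{Lipschitz stability and non-uniqueness for the inverse source problem
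for the mean field game equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a linearized mean field game system on $\Om\times(0,T)$,
$\Om\subset\R^d$, with $(x,t)$-dependent coefficients and Robin boundary
conditions. We prove that the spatial factors of its two source terms are
determined with Lipschitz stability by $L^2$ Dirichlet data on any
subboundary and one snapshot of each component, taken at any two times in
$(0,T)$. This range of times is exact. With a snapshot at $t=0$ or $t=T$,
uniqueness can fail, even for the heat equation with a smooth positive
source factor and complete lateral Cauchy data. For $d\ge2$ we identify all
finite sets of snapshots that always determine the sources. We also prove
Lipschitz stability from snapshots at both ends when the initial and final
diffusion matrices are proportional, and we determine the state with a
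constant of optimal order.
\end{abstract}

\section{Introduction}

The mean field game equations couple a backward equation for a value
function $u$ with a forward equation for a density $v$; see Lasry and Lions
\cite{LL} and the lectures \cite{ACDPS}. Let $\Om\subset\R^d$ be a bounded
domain with smooth boundary and outward unit normal $\nu$. Put
$Q=\Om\times(0,T)$ and $\Sigma=\p\Om\times(0,T)$, and fix a non-empty
relatively open set $\Gamma\subset\p\Om$. A standard example is
\begin{equation}\label{model}
\left\{\begin{aligned}
&\p_tu+a\Delta u-\tfrac12\kappa|\nabla u|^2-c_0v=F,\\
&\p_tv-\Delta(av)-\dv(\kappa v\nabla u)=G\quad\text{in }Q,
\end{aligned}\right.
\end{equation}
with $u(\cdot,T)$, $v(\cdot,0)$ and boundary conditions prescribed. We
discuss two inverse problems.

\smallskip\noindent
{\bf (i) Determination of state.} {\it Recover $u$ and $v$ from their
values on $\Gamma\times(0,T)$.}

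\noindent
{\bf (ii) Inverse source problem.} {\it Suppose that $F=q_1(x,t)f_1(x)$ and
$G=q_2(x,t)f_2(x)$ with known $q_1,q_2$. Recover $f_1,f_2$ from the values
of $u,v$ on $\Gamma$ and from snapshots, that is, their values in $\Om$ at
finitely many times.}
\smallskip

Carleman estimates were applied to state determination by Klibanov and
Averboukh \cite{KA} and by Klibanov, Li and Liu \cite{KLL1}. Our starting
point is the paper of Imanuvilov, Liu and Yamamoto \cite{ILY}, which proves
Lipschitz stability for (i) and (ii) for the linearized system
\eqref{sys} below. For (i), it measures $u,v$ in $H^1(\Gamma\times(0,T))$.
For (ii), it also measures $\p_tu,\p_tv$ in $H^1$ on the subboundary, and it
uses snapshots of $u$ and $v$ at one common time $t_0\in(0,T)$.

The condition $0<t_0<T$ goes back to Bukhgeim and Klibanov \cite{BK} and
Imanuvilov and Yamamoto \cite{IY98}. It excludes exactly the times at which
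the forward problem supplies data. For a mean field game coefficient
problem, the cases $t_0=0,T$ are listed as open in \cite{IY23}. For a single
parabolic equation, Klibanov \cite{K} describes stability at $t_0=0$ as a
long-standing open problem. For equations with time-independent
coefficients, \cite{IY22} proves stability of a potential at $t_0=T$, and
uniqueness at $t_0=0$ under a geometric condition or for a source factor
depending only on $t$. Stability with snapshots at both ends is proved in
\cite{K,KLL2} for time-independent principal parts. There the snapshots are
measured in $H^3$ or $H^4$, and the Lipschitz estimates use Cauchy data on
all of $\Sigma$. Counterexamples with a final observation as the
overdetermination are given by Kostin \cite{Ko}, and Street \cite{St} proves
non-uniqueness for a model problem generalizing the inversion of the Laplace
transform. We know of no earlier counterexample at $t_0=0$ or $t_0=T$ with
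lateral Cauchy data and a non-vanishing source factor.

The purpose of this article is to weaken the observations in both theorems
of \cite{ILY} and to find the exact range of snapshot times in (ii).

Functions are real-valued unless stated otherwise. As usual,
$H^{2,1}(\Om\times I)=L^2(I;H^2(\Om))\cap H^1(I;L^2(\Om))$. Let
\[
Au=\sum_{i,j=1}^da_{ij}\p_i\p_ju+\sum_{j=1}^da_j\p_ju+a_0u,
\]
and define $B$ and $A_0$ in the same way with coefficients $b_{ij},b_j$ and
$\widetilde a_{ij},\widetilde a_j$. All coefficients depend on $(x,t)$. We
write $\ba,\bb,\ta$ for the symmetric matrices $(a_{ij})$, $(b_{ij})$,
$(\widetilde a_{ij})$ and for their bilinear forms, and we set
$\p_{\nu_A}u=\ba(\nu,\nabla u)$ and $\p_{\nu_B}v=\bb(\nu,\nabla v)$. The
system is
\begin{equation}\label{sys}
\p_tu+Au=c_0v+F,\qquad \p_tv-Bv=A_0u+G\quad\text{in }Q,
\end{equation}
\begin{equation}\label{bc}
\p_{\nu_A}u-p_1u=g,\qquad \p_{\nu_B}v-p_2v=h\quad\text{on }\Sigma.
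\end{equation}
Our hypotheses on the coefficients are those of \cite{ILY}.
\begin{itemize}
\item[(H1)] The matrices $\ba,\bb$ are of class $C^1(\overline Q)$ and
uniformly positive definite, $p_1,p_2\in C^1(\overline\Sigma)$, and all
other coefficients are in $L^\infty(Q)$.
\item[(H2)] The time derivative of each coefficient has the regularity
required of that coefficient in (H1), and
$q_1,q_2\in W^{1,\infty}(0,T;L^\infty(\Om))$.
\end{itemize}
Robin data are measured in the natural trace norm
\[
\|g\|_{*,I}=\|g\|_{L^2(I;H^{1/2}(\p\Om))}+\|g\|_{H^{1/4}(I;L^2(\p\Om))},
\]
and $I$ is omitted when $I=(0,T)$. We begin with the state.

\begin{thm}\label{t1}
Assume {\rm(H1)}. There is $C>0$ such that, for all $\ep\in(0,T/2)$ and all
$u,v\in H^{2,1}(Q)$ satisfying \eqref{sys} and \eqref{bc},
\begin{multline*}
\|u\|_{H^{2,1}(\Om\times(\ep,T-\ep))}+\|v\|_{H^{2,1}(\Om\times(\ep,T-\ep))}
\le e^{C/\ep}\bigl(\|F\|_{L^2(Q)}+\|G\|_{L^2(Q)}\\
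+\|g\|_*+\|h\|_*+\|u\|_{L^2(\Gamma\times(0,T))}
+\|v\|_{L^2(\Gamma\times(0,T))}\bigr).
\end{multline*}
In general the factor $e^{C/\ep}$ cannot be replaced by $e^{o(1/\ep)}$.
\end{thm}

No derivative is lost here: every norm in the bracket is bounded by the
$H^{2,1}(Q)$ norms of $u$ and $v$. (The estimate in \cite{ILY} needs no time
regularity of $g,h$ on $\Gamma$, because $\p_tu,\p_tv$ are observed there.)

For the inverse source problem, let $F=q_1f_1$ and $G=q_2f_2$ with
$f_1,f_2\in L^2(\Om)$. By a {\it solution on $I$} we mean that \eqref{sys}
and \eqref{bc} hold for $t\in I$ and that
$u,v,\p_tu,\p_tv\in H^{2,1}(\Om\times I)$. Put
\[
\mathcal D(I)=\|u\|_{L^2(\Gamma\times I)}+\|v\|_{L^2(\Gamma\times I)}
+\sum_{k=0}^1\bigl(\|\p_t^kg\|_{*,I}+\|\p_t^kh\|_{*,I}\bigr).
\]

\begin{thm}\label{t2}
Assume {\rm(H1)} and {\rm(H2)}. Let $t_1,t_2\in(0,T)$ and
$\essinf_\Om|q_j(\cdot,t_j)|>0$ for $j=1,2$. Let $I\subset(0,T)$ be the
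union of any two open intervals containing $t_1$ and $t_2$ respectively.
Then there is $C>0$ such that every solution on $I$ satisfies
\[
\|f_1\|_{L^2(\Om)}+\|f_2\|_{L^2(\Om)}\le
C\bigl(\|u(\cdot,t_1)\|_{H^2(\Om)}+\|v(\cdot,t_2)\|_{H^2(\Om)}
+\mathcal D(I)\bigr).
\]
\end{thm}

Thus the two snapshots need not be simultaneous, and the observation on
$\Gamma$ is used without derivatives. The index of $H^2(\Om)$ cannot be
lowered: consider a decoupled system with $B=\Delta$, $q_2=1$, $u=0$ and
$v=v(x)\in C_0^\infty(\Om)$.

\begin{thm}\label{t3}
Assume {\rm(H1)}, {\rm(H2)}, $\ta\in C^1(\overline Q)$ and
$\essinf_\Om|q_j(\cdot,0)|>0$ for $j=1,2$. Suppose that
\begin{equation}\label{conf}
\ba|_{t=T}=\mu_1\ba|_{t=0},\quad \bb|_{t=T}=\mu_2\bb|_{t=0},\quad
q_j|_{t=T}=\beta_jq_j|_{t=0}
\end{equation}
with nowhere vanishing $\mu_j,\beta_j\in C^2(\overline\Om)$. Then there is
$C>0$ such that every solution on $(0,T)$ satisfies
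\[
\|f_1\|_{L^2(\Om)}+\|f_2\|_{L^2(\Om)}\le C\sum_{t\in\{0,T\}}
\bigl(\|u(\cdot,t)\|_{H^2(\Om)}+\|v(\cdot,t)\|_{H^2(\Om)}\bigr)
+C\mathcal D((0,T)).
\]
\end{thm}

The matrices $\ba,\bb$ coming from \eqref{model} are scalar, so their
proportionality is automatic. Theorems \ref{t2} and \ref{t3} use no a priori
bounds on the solutions. Their constants come from a compactness argument
and are not explicit.

One would like Theorem \ref{t2} to hold for all $t_1,t_2\in[0,T]$. Our next
result shows that even uniqueness fails.

\begin{thm}\label{t4}
Assume {\rm(H1)} with all coefficients of \eqref{sys} in
$C^\infty(\overline Q)$, and let $t_1,t_2\in\{0,T\}$. If $t_1=t_2=0$, assume
that $\ta$ is definite on $\{x_0\}\times[0,T]$ for some $x_0\in\Om$. If
$t_1=t_2=T$, assume that $c_0\ne0$ on such a segment. Then there exist
$q_1,q_2\in C^\infty(\overline Q)$, equal to $1$ at $t=0$ and $t=T$,
non-zero $f_1,f_2\in C_0^\infty(\Om)$, and a solution
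$u,v\in C^\infty(\overline Q)$ of \eqref{sys} such that
\[
u=v=0\ \text{near }\overline\Sigma,\qquad u(\cdot,t_1)=v(\cdot,t_2)=0.
\]
For $(t_1,t_2)=(T,0)$, one may instead take $(q_1,q_2)$ arbitrarily close in
$C^\infty(\overline Q)$ to any prescribed smooth pair.
\end{thm}

The extra assumptions hold for the linearization of \eqref{model} at a
positive density when $\kappa$ and $c_0$ do not vanish. The pair $(T,0)$ is
the data of the forward problem. For it, non-uniqueness occurs for a dense
set of factors $(q_1,q_2)$ in every smooth system.

\begin{cor}\label{heat}
Let $t_0\in\{0,T\}$. There exist $R,v\in C^\infty(\overline Q)$ with $R>0$
on $\overline Q$, and a non-zero $f\in C_0^\infty(\Om)$, such that
\[
\p_tv-\Delta v=R(x,t)f(x)\ \text{in }Q,\qquad v(\cdot,t_0)=0,\qquad
v=0\ \text{near }\overline\Sigma.
\]
If $t_0=0$, then $R$ can be arbitrarily close to $1$ in
$C^\infty(\overline Q)$.
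\end{cor}

In particular, no three of the four snapshots in Theorem \ref{t3} suffice in
general. Finally we give the classification.

\begin{thm}\label{t5}
Let $Z_1,Z_2\subset[0,T]$ be finite sets. Assume that $d\ge2$, or that each
set has one element. Consider systems satisfying {\rm(H1)}, {\rm(H2)} and
$\essinf_\Om|q_j(\cdot,t)|>0$ for $t\in Z_j$, $j=1,2$. The following are
equivalent.
\begin{itemize}
\item[(a)] Both $Z_1$ and $Z_2$ meet $(0,T)$.
\item[(b)] For every such system, $\|f_1\|_{L^2}+\|f_2\|_{L^2}$ is bounded
by a constant times
$\sum_{t\in Z_1}\|u(\cdot,t)\|_{H^2}+\sum_{t\in Z_2}\|v(\cdot,t)\|_{H^2}
+\mathcal D((0,T))$.
\item[(c)] For every such system with smooth coefficients and smooth
$q_1,q_2$, the vanishing of these data implies $f_1=f_2=0$.
\end{itemize}
\end{thm}

We do not classify the remaining sets for $d=1$. Our examples also do not
decide the endpoint problem for factors that are analytic in $t$, or for
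coefficients of source-free equations.

The positive results use the method of \cite{BK,IY98}, with the weights of
the two equations balanced as in \cite{ILY}. The cancellation between $t=0$
and $t=T$ is Klibanov's idea \cite{K}. A compactness--uniqueness argument
was used for a related problem in \cite{IY22}. The counterexamples follow
the classical principle of Pli\'s \cite{Pl} and H\"ormander \cite{Ho}: build
an approximate solution and put its error into a coefficient. Here the
error goes into $q_j$, so it must be divisible by $f_j$ at all times. We
achieve this with boundary layers in time and an algebraic correction at
the zeros of $f_j$.

Section \ref{s2} states the Carleman estimate and proves Theorem \ref{t1}.
Section \ref{s3} proves Theorems \ref{t2} and \ref{t3}. The counterexamples
occupy Sections \ref{s4} and \ref{s5}, and Section \ref{s6} contains the
proof of the Carleman estimate.

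\section{Carleman estimate and the proof of Theorem \ref{t1}}\label{s2}

We use the following facts from the $L^2$ theory of parabolic equations
\cite{DHP,LM}. Let $J=(T_0,T_1)\subset(0,T)$. Under (H1),
\begin{multline}\label{max}
\|v\|_{H^{2,1}(\Om\times J)}\le C\bigl(\|\p_tv-Bv\|_{L^2(\Om\times J)}\\
+\|\p_{\nu_B}v-p_2v\|_{*,J}+\|v(\cdot,T_0)\|_{H^1(\Om)}\bigr),
\end{multline}
and the three data on the right can be prescribed arbitrarily in these
spaces. The same is true for $\p_t+A$ with data at $T_1$. Moreover, the
$H^{2,1}$ norm of $v$ bounds its norm in $C(\overline J;H^1(\Om))$ and
$\|v\|_{*,J}+\|\nabla v\|_{*,J}$.

Choose a non-empty relatively open $\Gamma_0$ with
$\overline{\Gamma_0}\subset\Gamma$. By \cite{FI} (see also
\cite[Lemma 2.1]{IY22}), there is $\eta\in C^2(\overline\Om)$ with
\[
\eta>0\ \text{in }\Om,\qquad \eta=0\ \text{on }\p\Om\setminus\Gamma_0,
\qquad\nabla\eta\ne0\ \text{on }\overline\Om.
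\]
We use two kinds of time factors $\theta\ge1$:
\begin{itemize}
\item[(S)] $\theta(t)=|J|^2/\bigl(4(t-T_0)(T_1-t)\bigr)$;
\item[(P)] $J=(0,T)$, $\theta\in C^2[0,T]$, and $\theta=1$, $\theta'=0$ at
$t=0,T$.
\end{itemize}
In both cases $|\theta'|\le C\theta^2$ and $|\theta''|\le C\theta^3$. For
$\la,s\ge1$ and $k\in\R$, set
\[
\alpha_0(x)=e^{\la\eta(x)}-e^{2\la\max\eta}<0,\qquad
\alpha=\theta(t)\alpha_0(x),\qquad \va=s\theta(t),
\]
\[
\I_k(u)=\int_{\Om\times J}\va^k\Bigl(\frac{|\p_tu|^2+|\nabla^2u|^2}{\va}
+\va|\nabla u|^2+\va^3u^2\Bigr)\wt\,dxdt .
\]

\begin{lem}\label{carl}
Assume {\rm(H1)} and let $P=\p_t\pm A$. Fix $\la$ sufficiently large and
$k\in\R$. There are $s_0,C>0$ such that
\begin{equation}\label{C}
\I_k(u)\le C\int_{\Om\times J}\va^k|Pu|^2\wt dxdt
+C\int_{\Gamma\times J}\va^{k+5}u^2\wt dSdt
\end{equation}
for $s\ge s_0$ and $u\in H^{2,1}(\Om\times J)$, in either of these cases.
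\begin{itemize}
\item[(i)] The factor $\theta$ is of type {\rm(S)}, and
$\p_{\nu_A}u=p_1u$ on $\p\Om\times J$.
\item[(ii)] The factor $\theta$ is of type {\rm(P)}, $u=|\nabla u|=0$ on
$\Sigma$, $\ba|_{t=T}=\mu\ba|_{t=0}$ and $u(\cdot,T)=\beta u(\cdot,0)$, where
$\mu,\beta\in C^2(\overline\Om)$ are fixed and nowhere zero.
\end{itemize}
The same holds with $B,p_2$ in place of $A,p_1$.
\end{lem}

Case (i) is an estimate of Fursikov--Imanuvilov type \cite{FI,CIK} in which
no derivative is observed. For annular domains, compare Lefter and Melnig
\cite{LMe}. The proof is given in Section \ref{s6}.

We record two consequences. Write
$\|\phi\|_s=\|\phi e^{s\alpha_0}\|_{L^2(\Om)}$. The function
$t\mapsto\int_\Om\va^{k+1}u^2\wt dx$ has $W^{1,1}(J)$ norm at most
$C\I_k(u)$. Hence
\begin{equation}\label{trace}
s^{k+1}\|u(\cdot,t)\|_s^2\le C\I_k(u)\quad\text{whenever }\theta(t)=1.
\end{equation}
Under (H2), we may also freeze the coefficients at a time $t$ and apply case
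(ii), with $\theta\equiv1$, to a function of $x$ alone. This gives
\begin{equation}\label{ell}
\sum_{|\gamma|\le2}\|\p_x^\gamma\phi\|_s^2\le Cs\|A(t)\phi\|_s^2,\qquad
\phi\in H_0^2(\Om).
\end{equation}

\noindent{\bf Proof of Theorem \ref{t1}.}
Solve $\p_tu^0+Au^0=0$, $u^0(\cdot,T)=0$ with Robin data $g$, and
$\p_tv^0-Bv^0=0$, $v^0(\cdot,0)=0$ with Robin data $h$. By \eqref{max},
subtracting $(u^0,v^0)$ reduces the proof to $g=h=0$.

Take $J=(0,T)$ and $\theta$ of type (S). Apply \eqref{C} to $u$ with $k=1$
and to $v$ with $k=0$. We have
\begin{equation}\label{couple}
\int_Q|A_0u|^2\wt dxdt\le C\I_1(u),\qquad
\int_Q\va|c_0v|^2\wt dxdt\le Cs^{-2}\I_0(v).
\end{equation}
Therefore, for large $s$,
\begin{multline*}
\I_1(u)+\I_0(v)\le C\int_Q(\va F^2+G^2)\wt dxdt\\
+C\int_{\Gamma\times(0,T)}\va^6(u^2+v^2)\wt dSdt.
\end{multline*}
Fix $s$. The weights on the right are bounded. Since $\theta\le T/(2\ep)$
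on $(\ep,T-\ep)$, the weights on the left are at least $e^{-C/\ep}$ there.
This proves the estimate.

For optimality we use a complex translate of the heat kernel, a familiar
device (compare \cite{FZ}). Take a decoupled system with $B=\Delta$ and
$u=0$. Let $\chi\in C_0^\infty(\Om)$ equal $1$ for $|x-x_0|\le r$, let
$\xi\in\R^d$ with $|\xi|=r/2$, and put
\[
v=\chi(x)(t+\ep)^{-d/2}
\exp\Bigl(-\frac{(x-x_0-i\xi)\cdot(x-x_0-i\xi)}{4(t+\ep)}\Bigr).
\]
The exponential has modulus $\exp((r^2/4-|x-x_0|^2)/(4(t+\ep)))$. Hence
$G=\p_tv-\Delta v$ is bounded uniformly in $\ep$, while the $L^2$ norm of
$v$ on $\{|x-x_0|<r/4\}\times(\ep,2\ep)$ exceeds $e^{c/\ep}$ for small
$\ep$. The real or the imaginary part of $v$ is the required example.
$\blacksquare$

\section{Proofs of Theorems \ref{t2} and \ref{t3}}\label{s3}

The functions $y=\p_tu$ and $z=\p_tv$ satisfy
\begin{equation}\label{diff}
\left\{\begin{aligned}
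&\p_ty+Ay=F_1:=c_0z+(\p_tc_0)v-(\p_tA)u+(\p_tq_1)f_1,\\
&\p_tz-Bz-A_0y=G_1:=(\p_tA_0)u+(\p_tB)v+(\p_tq_2)f_2,\\
&\p_{\nu_A}y-p_1y=g_1:=\p_tg-(\p_t\ba)(\nu,\nabla u)+(\p_tp_1)u,\\
&\p_{\nu_B}z-p_2z=h_1:=\p_th-(\p_t\bb)(\nu,\nabla v)+(\p_tp_2)v.
\end{aligned}\right.
\end{equation}
All terms of \eqref{sys} are continuous in $t$ with values in $L^2(\Om)$, so
those equations hold at each time.

For Theorem \ref{t2}, put $J_m=\bigcup_{j=1,2}(t_j-m\delta,t_j+m\delta)$.
Choose $\delta>0$ so small that $J_4\subset I$ and its two intervals are
disjoint or equal. Let $J=J_1$, and let $\theta$ be of type (S) on each
interval of $J$. The quantities $\I_k$ are then summed over these intervals.
For Theorem \ref{t3}, put $J=(0,T)$, $\theta=2-\cos(2\pi t/T)$ and
$t_1=t_2=0$. In both settings $\theta(t_1)=\theta(t_2)=1$, and $\theta>1$
almost everywhere.

\medskip\noindent{\bf First Step: uniqueness.}

\begin{prop}\label{uniq}
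In either setting, consider a solution on $J$ for which $\mathcal D(J)=0$
and the snapshots appearing in the theorem vanish. Then $f_1=f_2=0$.
\end{prop}

\noindent{\bf Proof.}
The functions $u,v,y,z$ and their gradients vanish on $\Gamma\times J$. Fix
a small $\ep>0$ and $\chi\in C^2(\overline\Om)$ with $\chi=0$ for
$\eta\le\ep$ and $\chi=1$ for $\eta\ge2\ep$. Multiply $u,v,y,z,f_1,f_2$ by
$\chi$ and keep the same names. The new $u,v,y,z$ have zero Cauchy data on
$\p\Om\times J$. The differential equations in \eqref{sys} and \eqref{diff}
acquire fixed $L^2$ commutator terms supported in $\{\eta\le2\ep\}$.

Lemma \ref{carl} applies to all four functions. Indeed, in the setting of
Theorem \ref{t3}, $u$ and $v$ vanish at both ends. So $y=q_1f_1$ and
$z=q_2f_2$ there, which gives $y(\cdot,T)=\beta_1y(\cdot,0)$ and
$z(\cdot,T)=\beta_2z(\cdot,0)$.

Put
\[
M=s\|f_1\|_s^2+\|f_2\|_s^2,\qquad
\mathcal E=s\exp\bigl(2s(e^{2\la\ep}-e^{2\la\max\eta})\bigr).
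\]
We write $\mathcal N$ for any quantity bounded by $o(1)M+C\mathcal E$ as
$s\to\infty$. Since $\alpha_0\le-c<0$, we have
$\wt\le e^{2s\alpha_0}e^{-2cs(\theta-1)}$. The function
$\theta e^{-2cs(\theta-1)}$ is bounded uniformly for $s\ge1$ and tends to
zero almost everywhere. Thus
\[
\int_{\Om\times J}(\va f_1^2+f_2^2)\wt dxdt=o(1)M,
\]
and the commutators contribute at most $C\mathcal E$ below.

As in \eqref{couple}, we obtain $\I_1(u)+\I_0(v)\le\mathcal N$. Next apply
\eqref{C} to $y$ with $k=0$ and to $z$ with $k=-1$. By \eqref{diff},
\[
\I_0(y)\le Cs^{-2}\I_{-1}(z)+\mathcal N,\qquad
\I_{-1}(z)\le C\I_0(y)+\mathcal N.
\]
Hence both are at most $\mathcal N$. By \eqref{trace},
\begin{equation}\label{snap}
s\|y(\cdot,t_j)\|_s^2+s\|v(\cdot,t_j)\|_s^2+\|z(\cdot,t_j)\|_s^2
\le\mathcal N,\qquad j=1,2.
\end{equation}
At $t_1$ the first equation reads $q_1f_1=y-c_0v$. Therefore
$s\|f_1\|_s^2\le\mathcal N$. The same equation at $t_2$, together with
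\eqref{snap}, now gives $s\|Au(\cdot,t_2)\|_s^2\le\mathcal N$. By
\eqref{ell}, $\|A_0u(\cdot,t_2)\|_s^2\le\mathcal N$. At $t_2$ the second
equation reads $q_2f_2=z-A_0u$, up to a commutator. Hence
$\|f_2\|_s^2\le\mathcal N$.

We have proved $M\le o(1)M+C\mathcal E$. For large $s$ it follows that
\[
\int_{\{\eta\ge3\ep\}}(f_1^2+f_2^2)\,dx\le
Cs\exp\bigl(-2s(e^{3\la\ep}-e^{2\la\ep})\bigr).
\]
Let $s\to\infty$ and then $\ep\to0$. $\blacksquare$

\medskip\noindent{\bf Second Step: proof of Theorem \ref{t2}.}
Suppose that the estimate fails. Then there are solutions with
$\|f_1^n\|_{L^2}+\|f_2^n\|_{L^2}=1$ whose data tend to zero. Theorem
\ref{t1}, applied on the intervals of $J_4$, bounds $u^n,v^n$ in
$H^{2,1}(\Om\times J_3)$. Consequently $F_1^n,G_1^n$ are bounded in
$L^2(\Om\times J_3)$, and $g_1^n,h_1^n$ are bounded in $\|\cdot\|_{*,J_3}$.
Apply \eqref{max} to \eqref{diff} with cut-off functions in time. This
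bounds first $y^n$ in $H^{2,1}(\Om\times J_2)$ and then $z^n$ in
$H^{2,1}(\Om\times J_1)$.

Pass to a subsequence converging weakly in these spaces. The values of
$u^n,v^n,y^n,z^n$ at $t_1$ and $t_2$ are bounded in $H^1(\Om)$, so they
converge strongly in $L^2(\Om)$. At $t_1$ we have
\[
q_1f_1^n=y^n+Au^n-c_0v^n,\qquad Au^n\to0\ \text{in }L^2(\Om).
\]
Thus $f_1^n$ converges strongly. By the same equation, $Au^n(\cdot,t_2)$
converges in $L^2(\Om)$. Also $g^n(\cdot,t_2)\to0$ in $H^{1/2}(\p\Om)$. The
elliptic estimate for the Robin problem shows that $u^n(\cdot,t_2)$
converges in $H^2(\Om)$. The second equation at $t_2$ then shows that
$f_2^n$ converges strongly. The limit is a solution on $J$ with zero data
and $\|f_1\|_{L^2}+\|f_2\|_{L^2}=1$. This contradicts Proposition
\ref{uniq}. $\blacksquare$

\medskip\noindent{\bf Third Step: proof of Theorem \ref{t3}.}
We first note that, for $\phi\in H^2(\Om)$,
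\begin{equation}\label{A0}
\|A_0\phi\|_{H^1(\Om)'}\le
C\bigl(\|\phi\|_{H^1(\Om)}+\|\p_{\nu_A}\phi\|_{L^2(\p\Om)}\bigr).
\end{equation}
To see this, integrate by parts once against a function in $H^1(\Om)$. On
$\p\Om$, write $\ta\nu$ as a multiple of $\ba\nu$ plus a tangential $C^1$
field. Tangential differentiation maps $H^{1/2}(\p\Om)$ to
$H^{-1/2}(\p\Om)$, and \eqref{A0} follows.

If the theorem fails, there are solutions whose data tend to zero and
\begin{equation}\label{norm}
\|f_1^n\|_{L^2(\Om)}+\|f_2^n\|_{L^2(\Om)}+\|v^n\|_{L^2(Q)}=1.
\end{equation}
By \eqref{max}, first $u^n$ and then $v^n$ is bounded in $H^{2,1}(Q)$. Hence
$F_1^n,G_1^n$ are bounded in $L^2(Q)$, $g_1^n,h_1^n$ are bounded in
$\|\cdot\|_*$, and $(T-t)y^n$ is bounded in $H^{2,1}(Q)$. By \eqref{sys},
\begin{equation}\label{ends}
y^n-q_1f_1^n\to0,\quad z^n-q_2f_2^n\to0\quad\text{in }L^2(\Om)
\text{ at }t=0,T.
\end{equation}
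The energy estimate and \eqref{A0} now bound first $y^n$ and then $z^n$ in
\[
\mathcal W=L^2(0,T;H^1(\Om))\cap H^1(0,T;H^1(\Om)').
\]
Pass to weak limits. The limits $y,z$ are weak solutions of \eqref{diff},
and \eqref{ends} gives $y(\cdot,T)=\beta_1y(\cdot,0)$ and
$z(\cdot,T)=\beta_2z(\cdot,0)$.

Since $(T-t)y\in H^{2,1}(Q)$, we have $y(\cdot,0)\in H^1(\Om)$, and hence
$y(\cdot,T)\in H^1(\Om)$. Solvability in \eqref{max} and uniqueness of weak
solutions give $y\in H^{2,1}(Q)$. Thus $A_0y\in L^2(Q)$. In the same way we
obtain successively $tz\in H^{2,1}(Q)$, $z(\cdot,0)\in H^1(\Om)$ and
$z\in H^{2,1}(Q)$. Proposition \ref{uniq} gives $f_1=f_2=0$, and Theorem
\ref{t1} then gives $u=v=0$.

So all the weak limits vanish. By compact embeddings, $v^n,y^n,z^n\to0$ in
$L^2(Q)$, $y^n,z^n,g_1^n\to0$ in $L^2(\Sigma)$, and $y^n(\cdot,0)\to0$ in
$L^2(\Om)$. By \eqref{ends}, $f_1^n\to0$ and $y^n(\cdot,T)\to0$ in
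$L^2(\Om)$. Testing the first equation of \eqref{diff} with $y^n$ shows that
$y^n\to0$ in $L^2(0,T;H^1(\Om))$. By \eqref{A0}, $A_0y^n\to0$ in
$L^2(0,T;H^1(\Om)')$. Testing the second equation with $tz^n$ now gives
$z^n(\cdot,T)\to0$ in $L^2(\Om)$. Hence $f_2^n\to0$, which contradicts
\eqref{norm}. $\blacksquare$

\section{Proofs of Theorem \ref{t4} and Corollary \ref{heat}}\label{s4}

In this section and the next, the coefficients are smooth and auxiliary
functions may be complex-valued. Put
\[
\LL(u,v)=(\p_tu+Au-c_0v,\ \p_tv-Bv-A_0u),\qquad
\LL_\Phi=e^{-\Phi}\LL e^{\Phi}.
\]

\noindent{\bf First Step: approximate solutions.}
Let $D$ be open with $\overline D\subset\Om$. Let
$\rho\in C^\infty(\overline D)$ satisfy $0<\rho\le1$ in $D$ and $\rho=0$ on
$\p D$. For $N\ge1$ put $\om=N/\rho$. When $N$ is allowed to vary, all
bounds below are uniform in $N$.

On $D\times[0,T]$, or on a smaller cylinder, let $S^k$ be the class of
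smooth functions $W$ with
\[
|\p_x^\gamma\p_t^lW|\le C_{\gamma,l}\,\om^{k+|\gamma|+4l}
\quad\text{for all }\gamma,l.
\]
We call $W$ {\it flat} if it lies in every $S^k$, and {\it tempered} if each
of its derivatives is bounded by some power of $\om$. The product of a
tempered function and a flat function is flat, and $e^{-\om}$ is flat. A
flat function on $D\times[0,T]$, extended by zero, is smooth on
$\overline Q$. Since $\om\ge N$, it tends to zero in
$C^\infty(\overline Q)$ as $N\to\infty$.

If $\Phi=\Phi(x)$ and $\zeta=\nabla\Phi\in S^2$, then
\begin{equation}\label{conj}
\LL_\Phi\binom UV=
\binom{\p_tU+\ba(\zeta,\zeta)U-c_0V+R_1U}
{\p_tV-\bb(\zeta,\zeta)V-\ta(\zeta,\zeta)U+R_2V+R_3U}.
\end{equation}
Here $R_1,R_2,R_3$ are differential operators in $x$ that map $S^k$ to
$S^{k+3}$. The forms are bilinear, not Hermitian.

\begin{lem}\label{ode}
Let $\Lambda\in S^4$ and $\re\Lambda\ge c\om^4$ with $c>0$. Then
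\[
E^+_\Lambda H(t)=\int_0^te^{-\int_{t'}^t\Lambda}H(t')\,dt',\qquad
E^-_\Lambda H(t)=-\int_t^Te^{-\int_t^{t'}\Lambda}H(t')\,dt'
\]
map $S^k$ to $S^{k-4}$. They solve $(\p_t\pm\Lambda)W=H$ with $W(0)=0$ and
$W(T)=0$ respectively.
\end{lem}

\noindent{\bf Proof.}
For each $x$ we have $\sup_t|W|\le c^{-1}\om^{-4}\sup_t|H|$. The function
$\p_x^\gamma W$ solves the same problem with right-hand side
\[
\p_x^\gamma H\mp\sum_{0\ne\gamma'\le\gamma}\binom\gamma{\gamma'}
(\p_x^{\gamma'}\Lambda)\,\p_x^{\gamma-\gamma'}W.
\]
By induction on $|\gamma|$, this is $O(\om^{k+|\gamma|})$. The bounds for
time derivatives follow from the equation. $\blacksquare$

\medskip
In the next lemma, $\X^k$ and $\Y^k$ are finite products of classes
$S^{k+k_i}$ with fixed shifts $k_i$. Components in $\X^k$ may be required to
vanish at $t=0$ or $t=T$, or to be independent of $t$.

\begin{lem}\label{borel}
Let $\mathcal P=\mathcal P_0-\mathcal R$ be linear. Suppose that, for every
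$k$,
\[
\mathcal P_0:\X^k\to\Y^k,\qquad \mathcal R:\X^k\to\Y^{k-1},\qquad
E:\Y^k\to\X^k,
\]
where $\mathcal P_0E$ is the identity. For each $H\in\Y^0$ there is
$X\in\X^0$ such that $X-EH\in\X^{-1}$ and $\mathcal PX-H$ is flat. If $E$
and $\mathcal R$ do not enlarge supports in $x$, then the $x$-support of $X$
lies in that of $H$.
\end{lem}

\noindent{\bf Proof.}
Put $X_n=E(\mathcal RE)^nH\in\X^{-n}$. Then
$\mathcal P\sum_{n<m}X_n=H-(\mathcal RE)^mH$. Let $\chi$ be smooth, equal to
$0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The functions
$\chi(\om/K)$, $K\ge1$, are bounded in $S^0$, and each $1-\chi(\om/K)$ is
flat. Choose $K_n\to\infty$ so that the first $n$ seminorms of
$\chi(\om/K_n)X_n$ in $\X^{1-n}$ are at most $2^{-n}$. Set
\[
X=X_0+\sum_{n\ge1}\chi(\om/K_n)X_n.
\]
Then $X-\sum_{n<m}X_n\in\X^{-m}$, and so $\mathcal PX-H\in\Y^{-m}$, for
every $m\ge1$. $\blacksquare$

\medskip\noindent{\bf Second Step: exact solutions.}

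\begin{lem}\label{exact}
Let $W=(W_1,W_2)$ and $\sigma_1(x),\sigma_2(x)$ be real and tempered on
$D\times[0,T]$, and let $q_1^0,q_2^0\in C^\infty(\overline Q)$ be real.
Suppose that
\[
r=\LL_{-\om}W-(q_1^0\sigma_1,q_2^0\sigma_2)
\]
is flat, and that one of the following holds:
\begin{itemize}
\item[(a)] $1/\sigma_1$ and $1/\sigma_2$ are tempered;
\item[(b)] $\sigma_1=\sigma_2=\sigma$ and $\sigma^2+|\nabla\sigma|^2\ge c>0$.
\end{itemize}
Then there are real flat pairs $W'$ and $q'$, vanishing at $t=0$ and $t=T$,
such that
\[
(u,v)=e^{-\om}(W+W'),\qquad f_j=e^{-\om}\sigma_j,\qquad q_j=q_j^0+q_j'
\]
satisfy $\LL(u,v)=(q_1f_1,q_2f_2)$. After $u,v,f_j,q_j'$ are extended by
zero, all these functions are smooth on $\overline Q$.
\end{lem}

\noindent{\bf Proof.}
Let $\chi(t)$ equal $1$ near $0$ and vanish near $T$. The operator
$\LL_{-\om}$ is $\p_t$ plus an operator in $x$ with tempered coefficients.
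Subtracting $\chi(t)t\,r(x,0)$ from $W$ therefore makes the residual vanish
at $t=0$. With $r$ denoting the new residual, subtract
$\frac12\chi(t)t^2\p_tr(x,0)$. Do the same at $T$. These corrections are
flat and vanish at both ends. We may thus assume that $r=\p_tr=0$ at
$t=0,T$.

In case (a), take $q_j'=r_j/\sigma_j$.

In case (b), put $m_a=2\ba(\nabla\sigma,\nabla\sigma)$,
$m_b=2\bb(\nabla\sigma,\nabla\sigma)$ and
$m_0=2\ta(\nabla\sigma,\nabla\sigma)$. For a pair $Y$, Leibniz's rule gives
\[
\LL_{-\om}(\sigma^2Y)=(m_aY_1,\ -m_bY_2-m_0Y_1)+\sigma\mathcal MY,
\]
where $\mathcal M$ is a differential operator with tempered coefficients, of
first order in $t$. Choose
\[
Y_1=-\frac{r_1}{m_a+\sigma^2},\qquad Y_2=\frac{r_2-m_0Y_1}{m_b+\sigma^2}.
\]
The denominators are tempered and bounded below. So $Y$ is flat, and
$Y=\p_tY=0$ at $t=0,T$. Moreover,
\[
r+\LL_{-\om}(\sigma^2Y)=\sigma\bigl(\mathcal MY+\sigma(-Y_1,Y_2)\bigr).
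\]
Take $W'=\sigma^2Y$ and $q'=\mathcal MY+\sigma(-Y_1,Y_2)$. $\blacksquare$

\medskip\noindent{\bf Third Step: the case $(t_1,t_2)=(T,0)$.}
Fix $x_0\in\Om$ and a small $r_0>0$. Let
\[
D=\{r_0<|x-x_0|<2r_0\},\qquad \rho=(|x-x_0|-r_0)(2r_0-|x-x_0|).
\]
Let $\psi$ be a real radial function about $x_0$ whose radial derivative is
$\om^2$, and put $\Phi=-\om+i\psi$. Then $\zeta\in S^2$,
$|\nabla\psi|=\om^2$ and $|\nabla\om|\le C\om^2/N$. For all large $N$, the
functions $\Lambda_a=-\ba(\zeta,\zeta)$ and $\Lambda_b=-\bb(\zeta,\zeta)$
therefore have real parts at least $c\om^4$.

Apply Lemma \ref{borel} with $\mathcal P=\LL_\Phi$ and
\[
\X^k=\{(U,V)\in(S^{k-4})^2:\ U(T)=V(0)=0\},\qquad \Y^k=(S^k)^2.
\]
Let $\mathcal P_0$ be \eqref{conj} without $c_0V$ and the terms $R_j$. Its
right inverse is given by
\[
U=E^-_{\Lambda_a}H_1,\qquad
V=E^+_{\Lambda_b}\bigl(H_2+\ta(\zeta,\zeta)U\bigr).
\]
Take $H=(q_1^0,q_2^0)$, the prescribed pair, for instance $(1,1)$. With the
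resulting $X$, put $W=\re(e^{i\psi}X)$ and $\sigma=\cos\psi$. These
functions are tempered, $\sigma^2+|\nabla\sigma|^2\ge1$, and
$\LL_{-\om}W-\sigma H$ is flat. Lemma \ref{exact}(b) gives a solution with
$u(\cdot,T)=v(\cdot,0)=0$ and
\[
f_1=f_2=e^{-\om}\cos\psi.
\]
Since $q'$ is flat uniformly in $N$, we have $q_j\to q_j^0$ in
$C^\infty(\overline Q)$ as $N\to\infty$.

\medskip\noindent{\bf Fourth Step: the other three cases.}
Let $D=\{|x-x_0|<r_0\}$ with $r_0$ so small that the extra assumption, if
there is one, holds on $\overline D\times[0,T]$. Put
$\rho=r_0^2-|x-x_0|^2$, $N=1$ and $\Phi=-\om$. We first work in the collar
$r_0/2<|x-x_0|<r_0$. There $\zeta$ is real and $|\zeta|$ is comparable to
$\om^2$. Set
\[
\Lambda_a=\ba(\zeta,\zeta),\quad\Lambda_b=\bb(\zeta,\zeta),\quad
E_a=E^+_{\Lambda_a},\quad E_b=E^-_{\Lambda_b}.
\]
Both $\Lambda_a$ and $\Lambda_b$ lie between $c\om^4$ and $C\om^4$. Hence
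\begin{equation}\label{low}
(E_a1)(t)\ge c\min(t,\om^{-4}),\qquad -(E_b1)(t)\ge c\min(T-t,\om^{-4}).
\end{equation}
In particular, the reciprocals of $(E_a1)(T)$ and $(E_b1)(0)$ lie in $S^4$.

\smallskip\noindent{\it The case $(0,T)$.}
Use Lemma \ref{borel} as in the third step, with the conditions
$U(0)=V(T)=0$ and the right inverse $U=E_aH_1$,
$V=E_b(H_2+\ta(\zeta,\zeta)U)$. Take $H=(1,1)$ and $\sigma_1=\sigma_2=1$.

\smallskip\noindent{\it The case $(0,0)$.}
We treat the profile of $f_2$ as an additional unknown $\sigma(x)$. Let
$\Y^k=(S^k)^2$, and let $\X^k$ consist of the triples
\[
(U,V,\sigma)\in S^{k-4}\times S^{k-4}\times S^k,\qquad U(0)=V(0)=V(T)=0.
\]
Put $\mathcal P(U,V,\sigma)=\LL_\Phi(U,V)-(0,\sigma)$, and obtain
$\mathcal P_0$ by omitting $c_0V$ and the terms $R_j$. A right inverse is
\[
U=E_aH_1,\quad \widetilde H=H_2+\ta(\zeta,\zeta)U,\quad
\sigma=-\frac{(E_b\widetilde H)(0)}{(E_b1)(0)},\quad
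V=E_b(\widetilde H+\sigma).
\]
Take $H=(1,0)$, and let $\sigma^0$ be the last component of $EH$. Then
$-\sigma^0$ is the average in $t$ of $\ta(\zeta,\zeta)E_a1$ with weight
$\exp(-\int_0^t\Lambda_b)$. The averaged function has a fixed sign. By
\eqref{low}, its modulus is at least $c$ on $[T\om^{-4}/2,T\om^{-4}]$, and
this interval carries a fixed proportion of the weight. So $\sigma^0$ has a
fixed sign and $|\sigma^0|\ge c$. Lemma \ref{borel} gives
$\sigma-\sigma^0\in S^{-1}$, so the same is true of $\sigma$ near $\p D$.
Put $(\sigma_1,\sigma_2)=(1,\sigma)$.

\smallskip\noindent{\it The case $(T,T)$.}
Now the profile of $f_1$ is the additional unknown. Let
$\Y^k=S^{k-4}\times S^k$, and let $\X^k$ consist of the triples
\[
(U,V,\sigma)\in S^{k-8}\times S^{k-4}\times S^{k-4},\qquad
U(0)=U(T)=V(T)=0,
\]
with $\sigma=\sigma(x)$. Put
$\mathcal P(U,V,\sigma)=\LL_\Phi(U,V)-(\sigma,0)$, and obtain $\mathcal P_0$
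by omitting $\ta(\zeta,\zeta)U$ and the terms $R_j$. The omitted terms lie
in $\Y^{k-1}$. A right inverse is
\[
V=E_bH_2,\quad \widetilde H=H_1+c_0V,\quad
\sigma=-\frac{(E_a\widetilde H)(T)}{(E_a1)(T)},\quad
U=E_a(\widetilde H+\sigma).
\]
Take $H=(0,1)$. Now $-\sigma^0$ is the average of $c_0E_b1$ with weight
$\exp(-\int_t^T\Lambda_a)$. As before, $\sigma^0$ has a fixed sign, and
$|\sigma^0|\ge c\om^{-4}$. Since $\sigma-\sigma^0\in S^{-5}$, the same is
true of $\sigma$ near $\p D$. Put $(\sigma_1,\sigma_2)=(\sigma,1)$.

\smallskip
In each case we have a real pair $W=(U,V)$ with $U(t_1)=V(t_2)=0$ for which
$\LL_{-\om}W-(\sigma_1,\sigma_2)$ is flat in the collar. Multiply $W$ by a
cut-off function of $x$ equal to $1$ near $\p D$, and extend it by zero to
$D$. Keep $\sigma_1,\sigma_2$ unchanged near $\p D$ and continue them to
smooth nowhere vanishing functions on $D$. These changes affect only a
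compact subset of $D$, so the residual remains flat. Lemma \ref{exact}(a)
with $q_j^0=1$ completes the proof of Theorem \ref{t4}. $\blacksquare$

\medskip\noindent{\bf Proof of Corollary \ref{heat}.}
Take $A=B=\Delta$, $c_0=0$ and $A_0=0$, and use the second component in the
cases $(T,0)$ and $(0,T)$, with $R=q_2$. It remains to make $R$ positive
when $t_0=T$. In that case $f=e^{-\om}>0$ in the ball $D$, and $R\ge1/2$
outside a compact subset of $D$. Choose $r_1<r_0$ so that this subset lies
in $\{|x-x_0|<r_1\}$. Let $\phi=\exp(-1/(r_1^2-|x-x_0|^2))$ in that ball and
$\phi=0$ elsewhere. Since $\phi$ is subharmonic near the edge of its
support, $\Delta\phi\ge-K\phi$ for some $K>0$. The function
$v'=(1-e^{K(T-t)})\phi$ vanishes at $T$ and satisfies
$\p_tv'-\Delta v'\ge K\phi$. Replace $v$ by $v+Mv'$ and $R$ by
$R+M(\p_tv'-\Delta v')/f$, with $M$ large. $\blacksquare$

\section{Proof of Theorem \ref{t5}}\label{s5}

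We need one more example. It also shows that the proportionality of the
matrices in \eqref{conf} cannot be dropped.

\begin{prop}\label{both}
Let $d\ge2$. There exist a smooth uniformly elliptic operator
$B=\sum b_{ij}(x,t)\p_i\p_j$, functions $q,v\in C^\infty(\overline Q)$ and a
non-zero $f\in C_0^\infty(\Om)$ such that
\[
\p_tv-Bv=qf,\qquad q=1\text{ and }v=0\text{ at }t=0,T,\qquad
v=0\ \text{near }\overline\Sigma.
\]
\end{prop}

\noindent{\bf Proof.}

\noindent{\bf First Step: the source.}
Assume $0\in\Om$. Write $x=(x',x'')\in\R^2\times\R^{d-2}$, and let
$\vartheta$ be the polar angle of $x'$. For small $r_0$, put
\[
\rho=r_0^2-(|x'|-2r_0)^2-|x''|^2,\qquad D=\{\rho>0\},\qquad \om=1/\rho.
\]
In $D$ we have $|\nabla\rho|^2=4(r_0^2-\rho)$,
$\nabla\rho\cdot\nabla\vartheta=0$ and $|\nabla\vartheta|=1/|x'|$. For a
large integer $j_0$, define $\ell\ge j_0$ by $2^\ell=2^{j_0}r_0^4\om^2$.

Choose a smooth $\chi$ supported in $[-2/3,2/3]$ such that $\chi=1$ on
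$[-1/3,1/3]$, $\chi'<0$ on $(1/3,2/3)$, and $\chi(\xi-1)=1-\chi(\xi)$ for
$0\le\xi\le1$. Put
\[
\sigma=\sum_{j\ge j_0}\chi(\ell-j)\cos(2^j\vartheta).
\]
This function is tempered. Where $j\le\ell\le j+1$, it equals
$\Theta(\ell-j,2^j\vartheta)$, with
\[
\Theta(\xi,\phi)=\chi(\xi)\cos\phi+(1-\chi(\xi))\cos2\phi.
\]
The functions $\Theta,\p_\xi\Theta,\p_\phi\Theta$ have no common zero for
$0\le\xi\le1$. Indeed, if $\chi'(\xi)\ne0$, then $\Theta=\p_\xi\Theta=0$
forces $\cos\phi=\cos2\phi=0$, which is impossible. If $\chi'(\xi)=0$, then
$\Theta$ is $\cos\phi$ or $\cos2\phi$, whose zeros are simple.

The gradients of $\ell$ and $\vartheta$ are orthogonal. Also $|\nabla\ell|$
is bounded below where $\ell\ge j_0+1/3$, and $\p_\xi\Theta=0$ in the rest
of $D$. By compactness and periodicity of $\Theta$,
\[
\sigma^2+|\nabla\sigma|^2\ge c>0\quad\text{in }D.
\]

\noindent{\bf Second Step: the operator.}
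Let $n$ be a smooth vector field on $\overline\Om$ equal to $\nabla\rho$ on
$\overline D$. Let $\chi_1(t)\ge0$ be smooth, equal to $0$ on $[0,T/3]$ and
to $1$ on $[2T/3,T]$. Put
\[
\bb=\mathrm{Id}+K\chi_1(t)\,n\otimes n.
\]
On $D_j=\{|\ell-j|<1,\ \rho<r_0^2/2\}$ take $\Phi=-\om+i2^j\vartheta$. Both
$e^\Phi$ and $\zeta=\nabla\Phi$ are single-valued, and
\[
\bb(\zeta,\zeta)=\om^4\bigl(|\nabla\rho|^2+K\chi_1|\nabla\rho|^4\bigr)
-4^j|x'|^{-2}.
\]
On $D_j$, the ratio $2^j/(2^{j_0}r_0^4\om^2)$ lies between $1/2$ and $2$,
and $2r_0^2\le|\nabla\rho|^2\le4r_0^2$. Choose first $j_0$ and then $K$
large. Uniformly in $j$, we obtain $\zeta\in S^2$ and
\[
\bb(\zeta,\zeta)\le-c\om^4\ \text{for }t\le T/3,\qquad
\bb(\zeta,\zeta)\ge c\om^4\ \text{for }t\ge2T/3.
\]
The sets $D_j$ with $j$ of a given parity are disjoint. For each parity we
regard $\zeta$ as a single function on their union.

\smallskip\noindent{\bf Third Step: the solution.}
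Let $\chi_2(t)$ be smooth, equal to $1$ near $0$ and to $0$ for $t\ge T/6$.
Let $\chi_3(x)$ be smooth, equal to $1$ near $\p D$ and to $0$ where
$\rho\ge r_0^2/4$. On the time interval $[0,T/3]$, apply Lemma \ref{borel}
for each parity with $\Lambda=-\bb(\zeta,\zeta)$ and
\[
\mathcal P=e^{-\Phi}(\p_t-B)e^\Phi,\quad \mathcal P_0=\p_t+\Lambda,\quad
E=E^+_\Lambda,\quad H=\chi_2\chi_3\,\chi(\ell-j)\ \text{on }D_j.
\]
We obtain $X\in S^{-4}$ with $X(0)=0$ and $\mathcal PX-H$ flat. By the
statement on supports, $X$ extends by zero to a smooth function of $x\in D$.

For every smooth $\chi_4(t)$ vanishing on $[0,T/6]$, we have
\[
\chi_4X=E^+_\Lambda\bigl(\chi_4'X+\mathcal R(\chi_4X)
+\chi_4(\mathcal PX-H)\bigr).
\]
Thus, if all such products $\chi_4X$ lie in $S^k$, they all lie in
$S^{k-1}$. Hence they are flat. Subtracting one of them, we may assume that
$X=0$ near $t=T/3$, and we extend $X$ by zero to $[0,T]$.

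Repeat the construction on $[2T/3,T]$ with $\Lambda=\bb(\zeta,\zeta)$,
$\mathcal P_0=\p_t-\Lambda$, $E^-_\Lambda$ and $\chi_2(T-t)$. Let $W_2$ be
the sum of the four functions $\re(e^{i2^j\vartheta}X)$, over both parities
and both time intervals. Then $W_2$ is tempered and vanishes at $t=0,T$.
Moreover,
\[
e^\om(\p_t-B)(e^{-\om}W_2)-q^0\sigma\ \text{ is flat},\qquad
q^0=\chi_2(t)+\chi_2(T-t),
\]
because $(1-\chi_3)\sigma$ has compact support in $D$. Apply Lemma
\ref{exact}(b) to the decoupled system with $A=B$, $W=(0,W_2)$ and
$(q_1^0,q_2^0)=(0,q^0)$. The second component is the required solution.
$\blacksquare$

\medskip\noindent{\bf Completion of the proof of Theorem \ref{t5}.}
Theorem \ref{t2} shows that (a) implies (b), and (b) clearly implies (c).
Suppose that (a) fails, and take $c_0=0$ and $A_0=0$.

If $Z_2\subset\{0,T\}$, let $u=0$, $f_1=0$ and $q_1=1$. Take $v$ from
Proposition \ref{both} when $d\ge2$, and from Corollary \ref{heat} when
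$Z_2$ has one element. This contradicts (c). If $Z_1\subset\{0,T\}$,
exchange the roles of the components: when $\p_tv-B(t)v=qf$, the function
$u(x,t)=-v(x,T-t)$ solves $\p_tu+B(T-t)u=q(x,T-t)f$. $\blacksquare$

\section{Proof of Lemma \ref{carl}}\label{s6}

The hypotheses are invariant under reversal of time, and lower-order terms
can be absorbed for large $s$. We may therefore take
$P=\p_t-\dv(\ba\nabla\,\cdot)$. Write $p=p_1$. In case (ii), multiply $u$ by
the positive $C^2$ function $(\mu^{-1/2}|\beta|^{-1})^{t/T}$. This changes
$Pu$ only by lower-order terms, so we may assume $\beta=\pm\mu^{-1/2}$.

Until $\la$ is fixed, $c$ and $C$ are independent of $\la$, constants
$C_\la$ may depend on it, and $s\ge s_0(\la)$.

\medskip\noindent{\bf First Step: the basic identity.}
Put
\begin{gather*}
w=\va^{k/2}e^{s\alpha}u,\qquad \tau=\la\va e^{\la\eta},\qquad
m=\ba(\nabla\eta,\nabla\eta)\ge c,\\
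X=\tau\ba\nabla\eta,\qquad V=\tau^2m+s\p_t\alpha,\\
L_1w=\p_tw+2X\cdot\nabla w+2\la\tau mw,\qquad
L_2w=-\dv(\ba\nabla w)-Vw.
\end{gather*}
Direct calculation gives
\begin{equation}\label{split}
|L_1w+L_2w-\va^{k/2}e^{s\alpha}Pu|\le C_\la\va|w|.
\end{equation}
On the boundary, $\p_{\nu_A}w=\pi w$ with $\pi=p+X\cdot\nu$. Integration by
parts yields
\begin{multline}\label{ident}
(L_1w,L_2w)_{L^2(\Om\times J)}=\bigl[\mathcal T\bigr]_{T_0}^{T_1}
+\int_{\p\Om\times J}\mathfrak b\,dSdt\\
+\int_{\Om\times J}\Bigl(\la\tau m\,\ba(\nabla w,\nabla w)
+2\la\tau\,\ba(\nabla\eta,\nabla w)^2+\la\tau^3m^2w^2+\mathfrak r\Bigr)dxdt,
\end{multline}
where
\begin{align*}
\mathcal T&=\frac12\int_\Om\bigl(\ba(\nabla w,\nabla w)-Vw^2\bigr)dx
-\frac12\int_{\p\Om}\pi w^2dS,\\
\mathfrak b&=\tfrac12(\p_t\pi)w^2-2\pi w(X\cdot\nabla w+\la\tau mw)
+(X\cdot\nu)\bigl(\ba(\nabla w,\nabla w)-Vw^2\bigr),\\
|\mathfrak r|&\le C(\tau|\nabla w|^2+\tau^3w^2).
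\end{align*}
We list the interior contributions. The product of $-\dv(\ba\nabla w)$ with
$\p_tw$ gives $-\frac12(\p_t\ba)(\nabla w,\nabla w)$. For $w\in H^{2,1}$ this
is justified by difference quotients in $t$ and the boundary condition. The
product with $2X\cdot\nabla w$ gives
\[
2\la\tau\,\ba(\nabla\eta,\nabla w)^2-\la\tau m\,\ba(\nabla w,\nabla w)
+O(\tau|\nabla w|^2).
\]
The product with $2\la\tau mw$ gives
$2\la\tau m\,\ba(\nabla w,\nabla w)+O(\la^2\tau|w||\nabla w|)$. Finally,
$-VwL_1w$ gives $w^2$ times
\[
\tfrac12\p_tV+\dv(VX)-2\la\tau mV
=\la\tau^3m^2+O(\tau^3)+O(C_\la s^{-1}\va^3).
\]
The error terms have the bound stated for $\mathfrak r$ when
$s\ge s_0(\la)$.

For large $\la$, \eqref{split} and \eqref{ident} imply
\begin{multline}\label{pre}
\|L_1w\|^2+\|L_2w\|^2+c\la\int_{\Om\times J}(\tau|\nabla w|^2+\tau^3w^2)dxdt\\
+2\bigl[\mathcal T\bigr]_{T_0}^{T_1}
+2\int_{\p\Om\times J}\mathfrak b\,dSdt\le2\mathcal F,
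\end{multline}
where $\mathcal F=\int_{\Om\times J}\va^k|Pu|^2\wt dxdt$ and the norms are
those of $L^2(\Om\times J)$.

We shall also need the quantity
\[
\mathcal J=\int_{\Om\times J}\Bigl(\frac{|\p_tw|^2+|\nabla^2w|^2}{\va}
+\va|\nabla w|^2+\va^3w^2\Bigr)dxdt\ \ge\ C_\la^{-1}\I_k(u).
\]
We have $|V|\le C_\la\va^2$ and
$\|\pi w\|_{H^{1/2}(\p\Om)}\le C_\la\va\|w\|_{H^1(\Om)}$. The definition of
$L_1$ and the elliptic estimate for the conormal problem therefore give
\begin{equation}\label{H2}
\mathcal J\le C_\la\Bigl(\|L_1w\|^2+\|L_2w\|^2
+\int_{\Om\times J}(\va|\nabla w|^2+\va^3w^2)dxdt\Bigr).
\end{equation}

\noindent{\bf Second Step: case (ii).}
Fix $\la$. All integrals over $\p\Om$ vanish. Since
$w(\cdot,T)=\pm\mu^{-1/2}w(\cdot,0)$ and $V(\cdot,T)=\mu V(\cdot,0)$, the
terms $Vw^2$ cancel in $[\mathcal T]_0^T$. With $\phi=-\frac12\log\mu$, the
remaining part is
\[
\frac12\int_\Om\bigl(\ba(\nabla\phi,\nabla(w^2))
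+\ba(\nabla\phi,\nabla\phi)w^2\bigr)\Big|_{t=0}dx.
\]
One integration by parts bounds its modulus by
\[
C\|w(\cdot,0)\|_{L^2(\Om)}^2\le C\int_Q(w^2+|w||\p_tw|)\,dxdt
\le Cs^{-1}\mathcal J.
\]
Now \eqref{pre} and \eqref{H2} give $\mathcal J\le C\mathcal F$ for large
$s$.

\medskip\noindent{\bf Third Step: case (i).}
Here $\mathcal T$ vanishes at both ends. As in \cite{FI,CIK}, repeat the
first step with $-\eta$ in place of $\eta$, keeping the constant
$e^{2\la\max\eta}$. Mark the new objects with a tilde. Since
$\widetilde\alpha\le\alpha$, the corresponding inequality \eqref{pre} gives
$\int_{\p\Om\times J}\widetilde{\mathfrak b}\,dSdt\le\mathcal F$.

On $\p\Om\setminus\overline{\Gamma_0}$ we have
$\nabla\eta=(\p_\nu\eta)\nu$. Write
\[
\ba(\nabla w,\nabla w)=\ba'(\nabla_{\tan}w)
+\frac{(\p_{\nu_A}w)^2}{\ba(\nu,\nu)},
\]
where $\ba'$ is a quadratic form in the tangential gradient. On this part
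of the boundary,
\[
\mathfrak b=\bigl(\tfrac12\p_t\pi-\tau(\p_\nu\eta)\pi^2-2\la\tau m\pi\bigr)w^2
+(X\cdot\nu)\bigl(\ba'(\nabla_{\tan}w)-Vw^2\bigr).
\]
There $\widetilde w=w$, $\widetilde\tau=\tau$, $\widetilde V=V$,
$\widetilde X=-X$ and $\widetilde\pi=p-X\cdot\nu$. Consequently
\[
\mathfrak b+\widetilde{\mathfrak b}
=\bigl(\p_tp-4pm\tau(\tau+\la)\bigr)w^2=O(\tau^2w^2).
\]
By the divergence theorem and $\tau\ge\la$,
\[
\int_{\p\Om}\tau^2w^2dS\le C\int_\Om\tau^2(\la w^2+|w||\nabla w|)\,dx
\le C\int_\Om(\tau|\nabla w|^2+\tau^3w^2)\,dx.
\]
The factor $c\la$ in \eqref{pre} absorbs this term. We now fix $\la$.

On $\overline{\Gamma_0}$, the boundary condition and
$\widetilde\alpha\le\alpha$ give
\[
|\mathfrak b|+|\widetilde{\mathfrak b}|\le
C(\va|\nabla_{\tan}w|^2+\va^3w^2).
\]
Adding the two inequalities and using \eqref{H2}, we obtain
\[
\mathcal J\le C\mathcal F+C\int_{\overline{\Gamma_0}\times J}
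(\va|\nabla_{\tan}w|^2+\va^3w^2)\,dSdt.
\]
Take a cut-off function supported in $\Gamma$ and equal to $1$ near
$\overline{\Gamma_0}$, and interpolate between $H^{3/2}(\p\Om)$ and
$L^2(\p\Om)$. For each $t$ and every $\delta>0$, this gives
\begin{align*}
\va\|\nabla_{\tan}w\|_{L^2(\overline{\Gamma_0})}^2
&\le C\va\|w\|_{H^2(\Om)}^{4/3}\|w\|_{L^2(\Gamma)}^{2/3}\\
&\le\delta\va^{-1}\|w\|_{H^2(\Om)}^2+C_\delta\va^5\|w\|_{L^2(\Gamma)}^2.
\end{align*}
Integrate in $t$ and choose $\delta$ small. The first term is absorbed by
$\mathcal J$, and \eqref{C} follows. $\blacksquare$

\end{document}
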